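\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\Fp}{{\mathcal F}_+}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\wt}{\widetilde}
\newcommand{\TN}[2]{|\!|\!| #1 |\!|\!|_{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a lifespan estimate]
{A short proof of the lower bound of the lifespan for
semilinear wave equations in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katayama and Kubo extended the John--H\"ormander lower bound of the
lifespan, with its explicit constant, to quadratic semilinear wave
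equations outside a non-trapping obstacle in three space dimensions.
We give a short proof of their theorem. One explicit term is added to the
linear solution, and the remainder is controlled by a single Gronwall
inequality based on the Keel--Smith--Sogge estimate.
Neither weighted $L^\infty$-$L^\infty$ estimates nor scattering theory
is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with small solutions of the Cauchy--Dirichlet problem
\begin{align}
\label{eq}
& \dal u=F(\pa u), && (t,x)\in (0,T)\times\Omega,\\
\label{dc}
& u(t,x)=0, && (t,x)\in (0,T)\times\pa\Omega,\\
\label{id}
& (u,\pa_t u)(0,x)=\ve \vec f(x), && x\in\Omega.
\end{align}
Here $\dal=\pa_t^2-\Delta$, $\pa=(\pa_0,\dots,\pa_3)=(\pa_t,\nabla_x)$,
$\ve>0$, and $\vec f\in (C_0^\infty(\Omega))^2$.
The domain $\Omega=\R^3\setminus\overline{\mathcal O}$ is the exterior of
a bounded open set $\mathcal O$ with smooth boundary, which we place inside
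the unit ball. The nonlinearity is a real quadratic form,
$$
F(\pa u)=\sum_{a,b=0}^3 g^{a,b}(\pa_a u)(\pa_b u).
$$
By the lifespan $T_\ve$ we mean the supremum of the times $T$ up to which
\eqref{eq}--\eqref{id} has a smooth solution.

For non-trapping obstacles, Keel, Smith and Sogge \cite{KSS} proved that
$\ve\log T_\ve$ stays above some positive constant as $\ve\to+0$.
An explicit constant can be given in terms of the solution $u_0$ of the
linear problem
\begin{equation}\label{lin}
\dal u_0=0,\qquad u_0|_{\pa\Omega}=0,\qquad (u_0,\pa_t u_0)|_{t=0}=\vec f.
\end{equation}
For $s\in\R$ and $\theta\in S^2$, with $\theta_0=-1$, put
\begin{equation}\label{rad}
\Fp(s,\theta)=\lim_{t\to\infty}(-t)(\pa_t u_0)\bigl(t,(s+t)\theta\bigr),
\qquad
G(\theta)=\sum_{a,b=0}^3 g^{a,b}\theta_a\theta_b.
\end{equation}
Lemma~\ref{Radiation} below shows that the limit exists, is bounded, and
vanishes for large $s$. With the convention $0^{-1}=\infty$, we may
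therefore define
\begin{equation}\label{tau}
\tau_*=\Bigl(\sup_{s\in\R,\ \theta\in S^2}
\bigl\{-2^{-1}G(\theta)\Fp(s,\theta)\bigr\}\Bigr)^{-1}\in(0,\infty].
\end{equation}
Our purpose is to give a simple proof of the following theorem of
Katayama and Kubo \cite[Theorem~1.1]{KK}.

\begin{theorem}\label{Main}
Let $\mathcal O$ be non-trapping, and let $\vec f\in(C_0^\infty(\Omega))^2$.
Then
\begin{equation}\label{goal}
\liminf_{\ve\to+0}\ve\log T_\ve\ge\tau_*.
\end{equation}
\end{theorem}

In \cite{KK} it is assumed that $G\not\equiv0$ and $\vec f\not\equiv0$.
These conditions make $\tau_*$ finite, and they play no role below.
It is also shown there that \eqref{goal} is sharp for a class of radial
problems.

For the Cauchy problem, bounds of this kind go back to John \cite{John}
and H\"ormander \cite{Ho87,Ho97}, who compared $u$ with an approximate
solution built from an asymptotic equation.
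The proof in \cite{KK}, which is the only proof of Theorem~\ref{Main}
known to us, adapts their scheme as follows.
The linear solution is glued to a nonlinear profile at $t\sim1/\ve$, with
the help of the quantitative scattering theory of \cite{KKrate}.
The remainder is then shown to decay like $\jb{x}^{-1}\jb{t-|x|}^{-1}$.
This step uses weighted $L^\infty$-$L^\infty$ estimates for the mixed
problem, and it passes three times from energy bounds to pointwise bounds,
starting from $38$ derivatives.
Gluing and weighted pointwise estimates also underlie the recent work of
Ding, Hou and Yin \cite{DHY} in two space dimensions.

Two observations shorten the argument.
The first is that pointwise decay in time is needed only for the
approximate solution, which is explicit. That decay lets Gronwall's lemma
handle the terms linear in the remainder, with a factor which is bounded
as long as $\ve\log t$ is. For the quadratic term, the $L^2$ method of
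\cite{KSS} works whenever the size of the unknown times $\log t$ is small.
Applied to $u$, this forces $\ve\log t$ to be small. Applied to a remainder
of size $\ve^2$, it is no restriction.

The second observation is that no gluing in time is needed.
We keep $\ve u_0$ for all $t$, and add only the difference between the
nonlinear profile and its initial value, using $\ve\log|x|$ as the slow
variable. The resulting error is $O(\ve^2)$ in $L^1_tL^2_x$.

What we contribute is this arrangement of the proof; the tools are known.
The asymptotic equation and the cut-off to a neighborhood of the light cone
are as in \cite{Ho97,KK}, and the slow variable $\ve\log|x|$ occurs, for
instance, in Lindblad and Rodnianski \cite{LR}.
The estimate of the quadratic term is that of \cite{KSS}, and our treatment
of $\Fp$ is Friedlander's \cite{Fr} (see also \cite[Section~6.2]{Ho97}).
Apart from textbook facts, we use without proof only local existence and
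local energy decay, on which \cite{KK} relies as well.

The plan of the paper is the following.
Section~\ref{Notation} fixes the notation, and Section~\ref{Pre} collects
the preliminary facts. We construct the approximate solution in
Section~\ref{Approx} and prove Theorem~\ref{Main} in Section~\ref{Proof}.
For completeness, the Appendix contains a proof of the linear estimate
taken from \cite{KSS}.

\medskip

The letters $C$ and $c$ denote positive constants. They may depend on
$\Omega$, $F$, $\vec f$, the number of derivatives, and the number $\tau_0$
fixed in Section~\ref{Approx}, but never on $\ve$, $t$ or $T$.

\section{Notation}\label{Notation}

Let $r=|x|$, $\omega=x/r$ and $\ho=(-1,\omega)$, so that
$\pa(r-t)=\ho$ and $F(\ho)=G(\omega)$.
Let $\jb{x}=(1+r^2)^{1/2}$ and $\Omega_b=\{x\in\Omega\,;\,r<b\}$.
We fix $R\ge3$ such that $\vec f=0$ for $r\ge R-1$.
By finite propagation speed, $u_0$ and $u$ vanish for $r\ge t+R-1$.
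We also fix $\xi\in C^\infty(\R)$ with $\xi=0$ on $(-\infty,1/2]$ and
$\xi=1$ on $[3/4,\infty)$, and put $\psi(x)=\xi(r/4)$.
Thus $\psi=0$ for $r\le2$ and $\psi=1$ for $r\ge3$.

The family $Z$ consists of $\pa_0,\dots,\pa_3$ and the three rotations
$x_i\pa_j-x_j\pa_i$. These fields span a Lie algebra and commute with
$\dal$, and their commutators with the $\pa_a$ are linear combinations of
$\pa_1,\pa_2,\pa_3$. We set $|\varphi|_k=\sum_{|\alpha|\le k}|Z^\alpha\varphi|$
and
\begin{gather*}
\|\varphi(t)\|_k=\bigl\||\varphi(t,\cdot)|_k\bigr\|_{L^2(\Omega)},\qquad
\|\varphi(t)\|_{k,b}=\bigl\||\varphi(t,\cdot)|_k\bigr\|_{L^2(\Omega_b)},\\
\TN{\varphi(t)}{k}=\bigl\|\jb{x}^{-1/2}|\varphi(t,\cdot)|_k\bigr\|_{L^2(\Omega)}.
\end{gather*}
Since $\Omega_b$ is bounded, $\|\varphi(t)\|_{k,b}$ is equivalent to
$\sum_{|\alpha|\le k}\|\pa^\alpha\varphi(t)\|_{L^2(\Omega_b)}$.

We write $\varphi=O_Z(m)$ on a set if $|\varphi|_k\le C_k\,m$ there for every
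$k$. By the Leibniz rule, $O_Z(m_1)\,O_Z(m_2)=O_Z(m_1m_2)$.
We abbreviate
$$
\lambda_j=\lambda_j(t)=(1+t)^{-j}\log(2+t).
$$

A {\it profile} is a smooth function $A(s,\theta,z)$ on
$\R\times S^2\times I$, with $I$ a compact interval, which vanishes for
$s\ge R$ and is bounded together with each of its derivatives.
It is called {\it decaying} if, for some $c>0$, the function and each of its
derivatives are $O(e^{-c|s|})$.

\section{Preliminaries}\label{Pre}

From now on $\mathcal O$ is non-trapping. We quote two classical results.

\smallskip\noindent
{\bf (A) Local existence} (see \cite{ST} and \cite[Section~9]{KSSloc}).
We have $T_\ve>0$, and the solution $u$ is unique and smooth on
$[0,T_\ve)\times\overline\Omega$. There is an integer $k_0$, independent of
$\ve$, such that $\|\pa u(t)\|_{k_0}$ is unbounded on $[0,T_\ve)$ whenever
$T_\ve<\infty$.

\smallskip\noindent
{\bf (B) Local energy decay} (see \cite{MRS,Mel}).
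For each $b\ge2$ there are $C,c>0$ with the following property.
If $\phi$ solves $\dal\phi=0$ with the Dirichlet condition, and its Cauchy
data belong to $H^1_0(\Omega)\times L^2(\Omega)$ and vanish for $r\ge b$, then
$$
\|\phi(t)\|_{H^1(\Omega_b)}+\|\pa_t\phi(t)\|_{L^2(\Omega_b)}
\le Ce^{-ct}\|\pa\phi(0)\|_{L^2(\Omega)},\qquad t\ge0.
$$
(The $L^2$ norm of $\phi$ itself is included by Poincar\'e's inequality.)

\smallskip

We call $v\in C^\infty([0,T]\times\overline\Omega)$ {\it admissible} if it
vanishes for $x\in\pa\Omega$ and for large $r$.
The first lemma is the usual higher order form of (B).

\begin{lm}\label{Local}
Let $b\ge2$ and $k\ge1$. Suppose that $v$ is admissible, and that
$h=\dal v$ and the Cauchy data of $v$ vanish for $r\ge b$. Then
\begin{equation}\label{local}
\|v(t)\|_{k+1,b}\le Ce^{-ct}\|v(0)\|_{k+1,b}
+C\int_0^te^{-c(t-t')}\|h(t')\|_{k,b}\,dt',
\end{equation}
where $C$ and $c$ may depend on $b$, and $c$ does not depend on $k$.
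\end{lm}

\begin{proof}
Denote the right-hand side by $B(t)$.
For $j\le k$ the function $\pa_t^jv$ is admissible, and its Cauchy data
vanish for $r\ge b$. Hence (B), with $b+1$ in place of $b$, and Duhamel's
formula give
\begin{equation}\label{ind}
\|\pa_t^jv(t)\|_{H^l(\Omega_a)}\le C_aB(t)
\qquad (j+l\le k+1,\quad b\le a<b+1)
\end{equation}
for $l=0,1$. Integrating $\pa_t(e^{ct}h)$ over $[0,t]$, we also find
$\|h(t)\|_{k-1,b}\le CB(t)$.
For $l\ge2$ and $a<a'<b+1$, elliptic regularity for the Dirichlet problem
bounds the left-hand side of \eqref{ind} by a constant times
$$
\|\Delta\pa_t^jv(t)\|_{H^{l-2}(\Omega_{a'})}+\|\pa_t^jv(t)\|_{H^1(\Omega_{a'})}.
$$
Since $\Delta\pa_t^jv=\pa_t^{j+2}v-\pa_t^jh$, induction on $l$ proves
\eqref{ind} in general. The case $a=b$ is \eqref{local}.
\end{proof}

The next lemma contains all that we need to know about $u_0$.

\begin{lm}\label{Radiation}
There is a decaying profile $U$ on $\R\times S^2\times[0,1/(2R)]$ such that
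\begin{equation}\label{U}
u_0(t,x)=r^{-1}U(r-t,\omega,r^{-1})\qquad\text{for } t\ge0,\ r\ge2R.
\end{equation}
Moreover, $\Fp(s,\theta)=\pa_sU(s,\theta,0)$, and
\begin{equation}\label{inner0}
\pa u_0=O_Z(e^{-ct/4})\qquad\text{for } r\le 3t/4+3R.
\end{equation}
\end{lm}

\begin{proof}
Lemma~\ref{Local} with $b=2R$ and Sobolev's inequality give
\begin{equation}\label{near}
|\pa^\alpha u_0(t,x)|\le C_\alpha e^{-ct}\qquad\text{for } r\le2R.
\end{equation}
Extended by zero, $\xi(t)\psi(x)u_0(t,x)$ is smooth on $\R^{1+3}$.
It vanishes for $t\le0$, and it equals $u_0$ for $t\ge0$, $r\ge2R$.
The function
$$
g=\dal\bigl(\xi(t)\psi u_0\bigr)
=\xi(t)[\dal,\psi]u_0+\psi\bigl(\xi''(t)u_0+2\xi'(t)\pa_tu_0\bigr)
$$
is supported in $\{t\ge0,\ r\le R\}$, and
$|\pa^\alpha g|\le C_\alpha e^{-ct}$ by \eqref{near}.
The retarded potential formula yields
$$
u_0(t,x)=\frac1{4\pi}\int_{|y|\le R}\frac{g(t-|x-y|,y)}{|x-y|}\,dy
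\qquad (t\ge0,\ r\ge2R).
$$
Here $|x-y|=r|\omega-r^{-1}y|=r+d(\omega,r^{-1},y)$, where
$$
d(\theta,z,y)=\frac{z|y|^2-2\theta\cdot y}{1+|\theta-zy|}.
$$
Therefore \eqref{U} holds with
$$
U(s,\theta,z)=\frac1{4\pi}\int_{|y|\le R}
\frac{g\bigl(-s-d(\theta,z,y),y\bigr)}{|\theta-zy|}\,dy.
$$
For $0\le z\le1/(2R)$ and $|y|\le R$ we have $|\theta-zy|\ge1/2$, so the
integrand is smooth. We also have $|d|\le R$ by the triangle inequality.
The support and the decay of $g$ now show that $U$ is a decaying profile.

By \eqref{U}, the limit in \eqref{rad} is that of
$\frac{t}{t+s}\,\pa_sU\bigl(s,\theta,z\bigr)\big|_{z=1/(t+s)}$, namely
$\pa_sU(s,\theta,0)$. Finally, $r-t\le3R-t/4$ in the region of
\eqref{inner0}, so \eqref{inner0} follows from \eqref{U} and \eqref{near}.
\end{proof}

We shall control the remainder by the following estimate of Keel, Smith and
Sogge.

\begin{prop}\label{KSSprop}
Let $k\ge1$, let $v$ be admissible with zero Cauchy data, and put
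\begin{equation}\label{Y}
h=\dal v,\qquad Y(t)=\|h(0)\|_k+\int_0^t\|h(t')\|_k\,dt'.
\end{equation}
Then, for $0\le t\le T$,
\begin{equation}\label{kss}
\|\pa v(t)\|_k^2+\frac1{\log(2+t)}\int_0^t\TN{\pa v(t')}{k}^2\,dt'
\le CY(t)^2.
\end{equation}
\end{prop}

This is \cite[Theorem~4.1]{KSS}. The right-hand side there also contains
the norms of $\|h(\cdot)\|_{k-1}$ in $L^\infty(0,t)$ and $L^2(0,t)$; both are
at most $CY(t)$, as one sees by integrating $\pa_th$.
A proof of \eqref{kss} from Lemma~\ref{Local} is given in the Appendix.

The last preliminary is a standard weighted Sobolev inequality
(cf.~\cite[Lemma~2.4]{KSS}).

\begin{lm}\label{Sobolev}
For smooth $\varphi$ and $x\in\Omega$ we have
$\jb{x}^{1/2}|\varphi(t,x)|\le C\,\TN{\varphi(t)}{2}$.
\end{lm}

\begin{proof}
For $r<3$ this follows from $H^2(\Omega_3)\subset L^\infty(\Omega_3)$.
For $r\ge3$, the same embedding on $(r-1,r+1)\times S^2$, with the product
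metric, gives
\[
|\varphi(t,x)|^2\le C\int_{r-1}^{r+1}\!\int_{S^2}
|\varphi(t,\rho\theta)|_2^2\,d\theta\,d\rho
\le Cr^{-1}\TN{\varphi(t)}{2}^2.\qedhere
\]
\end{proof}

\section{Approximate solutions}\label{Approx}

Fix $\tau_0\in(0,\tau_*)$. Let $\ve\le1$ be so small that
$$
T_0:=e^{\tau_0/\ve}-R>0.
$$
In this section $t$ ranges over $[0,T_0]$.
For $(s,\theta,\tau)\in\R\times S^2\times[0,\tau_0]$ we define
\begin{align*}
P(s,\theta,\tau)&=\frac{\Fp(s,\theta)}{1+2^{-1}\tau G(\theta)\Fp(s,\theta)},\\
Q(s,\theta,\tau)&=\frac{G(\theta)}2\int_s^\infty
\Fp(s',\theta)P(s',\theta,\tau)\,ds'.
\end{align*}
By \eqref{tau}, the denominator of $P$ is at least $1-\tau_0/\tau_*>0$.
This is the only use we make of the condition $\tau_0<\tau_*$.
It follows from Lemma~\ref{Radiation} that $Q$ is a profile, and that
$P$ and $\pa_sQ$ are decaying profiles. Directly from the definitions,
\begin{equation}\label{PQ}
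2\pa_\tau P=-GP^2,\qquad \Fp+\tau\pa_sQ=P.
\end{equation}

On the set
$$
D=\{(t,x)\,;\ 0\le t\le T_0,\quad t/2+2R\le r\le t+R\}
$$
the radius $r$ is comparable to $1+t$, and $0\le\ve\log r\le\tau_0$.
For a function $A(s,\theta,\tau)$ and $(t,x)\in D$ we write
$\wt A(t,x)=A(r-t,\omega,\ve\log r)$. The approximate solution is
\begin{equation}\label{u1}
u_1=\ve u_0+\ve^2\eta w,\qquad
w=\frac{\log r}{r}\,\wt Q,\qquad
\eta=\xi\Bigl(\frac r{t+4R}\Bigr),
\end{equation}
where $\eta w$ is extended by zero outside $D$.
The extension is smooth, because $\eta=0$ for $r\le t/2+2R$ and $Q=0$ for
$s\ge R$. Since $t\ge2R$ and $r\ge2R$ on $D$, the function $u_1$ is
admissible and coincides with $\ve u_0$ for $t\le2R$.

\begin{prop}\label{Error}
Put $E=\dal u_1-F(\pa u_1)$. On $[0,T_0]\times\overline\Omega$ we have
\begin{equation}\label{app}
\pa u_1=O_Z\bigl(\ve(1+t)^{-1}\bigr),\qquad E=O_Z(\ve^2\lambda_3).
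\end{equation}
Consequently, for every $k$,
\begin{equation}\label{appL1}
\int_0^{T_0}\|E(t)\|_k\,dt\le C\ve^2.
\end{equation}
\end{prop}

\begin{proof}
We first compute on $D$. There $r^{-j}=O_Z((1+t)^{-j})$ and
$r^{-j}\log r=O_Z(\lambda_j)$. Moreover $\pa(r-t)=\ho=O_Z(1)$, both
$\pa\omega$ and $\pa(\ve\log r)$ are $O_Z((1+t)^{-1})$, and the rotations
annihilate $r$ and $t$. The chain rule therefore gives, for every
profile $A$,
\begin{equation}\label{chain}
\wt A=O_Z(1),\qquad
\pa\wt A=\ho\,\wt{\pa_sA}+O_Z\bigl((1+t)^{-1}\bigr).
\end{equation}
The same holds with $r^{-1}$ in place of $\ve\log r$ as the third argument.
We apply this to $U$ and to $Q$. By Taylor's formula,
$\pa_sU(s,\theta,z)-\Fp(s,\theta)$ is $z$ times a profile, so we obtain
\begin{align}
\label{du0}
\pa u_0&=\ho\,r^{-1}\wt{\Fp}+O_Z(\lambda_2),\\
\label{dw}
\pa w&=\ho\,r^{-1}(\log r)\,\wt{\pa_sQ}+O_Z(\lambda_2),
\qquad w=O_Z(\lambda_1).
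\end{align}
Next put $q=\tau Q$, so that $\ve rw=\wt q$. With $\Delta_{S^2}$ denoting the
Laplacian on the sphere,
\begin{align*}
\dal w&=(\ve r)^{-1}\bigl(\pa_t^2-\pa_r^2-r^{-2}\Delta_{S^2}\bigr)\wt q\\
&=-2r^{-2}\,\wt{\pa_\tau\pa_sq}
+r^{-3}\Bigl(\wt{\pa_\tau q}-\ve\,\wt{\pa_\tau^2q}
-(\log r)\,\wt{\Delta_{S^2}Q}\Bigr).
\end{align*}
By \eqref{PQ} we have $-2\pa_\tau\pa_sq=-2\pa_\tau P=GP^2$. Hence
\begin{equation}\label{boxw}
\dal w=r^{-2}G(\omega)\wt P^2+O_Z(\lambda_3).
\end{equation}

Since $u_1=0$ for $r\ge t+R$, it suffices to check \eqref{app} in the
following two regions.

Suppose first that $3t/4+3R\le r\le t+R$. This region lies in $D$, and
$\eta=1$ on it. From \eqref{du0}, \eqref{dw} and the second identity in
\eqref{PQ} we get
$$
\pa u_1=\ve\,\ho\,r^{-1}\wt P+O_Z(\ve\lambda_2).
$$
This gives the first part of \eqref{app}, and also
$$
F(\pa u_1)=\ve^2r^{-2}G(\omega)\wt P^2+O_Z(\ve^2\lambda_3).
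$$
As $\dal u_1=\ve^2\dal w$, the second part follows from \eqref{boxw}.

Suppose next that $r\le3t/4+3R$. At the points of $D$ in this region,
$\wt P$ and $\wt{\pa_sQ}$ are $O_Z(e^{-ct/4})$, because $r-t\le3R-t/4$.
Thus \eqref{dw} and \eqref{boxw} reduce to
$$
w=O_Z(\lambda_1),\qquad \pa w=O_Z(\lambda_2),\qquad \dal w=O_Z(\lambda_3).
$$
The function $\eta$ is radial and homogeneous of degree zero in $(t+4R,x)$,
so $\pa^\alpha\eta=O_Z((1+t)^{-|\alpha|})$. It follows that
$\pa(\eta w)=O_Z(\lambda_2)$ and $\dal(\eta w)=O_Z(\lambda_3)$, and these
bounds are trivial outside $D$. Together with \eqref{inner0}, they give
$\pa u_1=O_Z(\ve\lambda_2)$ and $\dal u_1=O_Z(\ve^2\lambda_3)$.
Since $\lambda_2\le C(1+t)^{-1}$ and $\lambda_2^2\le C\lambda_3$, we again
obtain \eqref{app}.

Finally, $E$ vanishes for $r\ge t+R$. Hence
$\|E(t)\|_k\le C\ve^2(1+t)^{-3/2}\log(2+t)$, which implies \eqref{appL1}.
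\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Proof}

Let $\tau_0$, $T_0$ and $u_1$ be as in Section~\ref{Approx}, and fix
$k\ge3$. For $0\le t<\min\{T_\ve,T_0\}$ put $v=u-u_1$.
This function is admissible on every compact subinterval, its Cauchy data
vanish, and
$$
h:=\dal v=F(\pa u_1+\pa v)-F(\pa u_1)-E.
$$
We estimate the continuous non-decreasing function $Y$ defined by \eqref{Y}.

Near $t=0$ we have $h=F(\pa u)$. By \eqref{eq} and \eqref{id}, each
$Z^\alpha\pa u(0,\cdot)$ is a polynomial in $\ve$ with coefficients in
$C_0^\infty(\Omega)$ and without constant term. Therefore
\begin{equation}\label{Y0}
Y(0)=\|h(0)\|_k\le C\ve^2.
\end{equation}

When at most $k$ vector fields are distributed over two factors, one factor
receives at most $k-2$ of them, since $k\ge3$. Thus
$$
|h|_k\le C|\pa u_1|_k|\pa v|_k+C|\pa v|_{k-2}|\pa v|_k+|E|_k.
$$
Lemma~\ref{Sobolev} gives $|\pa v|_{k-2}\le C\jb{x}^{-1/2}\TN{\pa v(t)}{k}$.
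Using also \eqref{app}, we get
$$
\|h(t)\|_k\le\frac{C\ve}{1+t}\|\pa v(t)\|_k+C\,\TN{\pa v(t)}{k}^2+\|E(t)\|_k.
$$
We integrate this inequality and apply \eqref{kss}, \eqref{appL1} and
\eqref{Y0}. Since $\log(2+t)\le\tau_0/\ve$, the result is
\begin{equation}\label{integral}
Y(t)\le C\bigl(\ve^2+\ve^{-1}Y(t)^2\bigr)
+C\ve\int_0^t\frac{Y(t')}{1+t'}\,dt'.
\end{equation}
The first term on the right is non-decreasing in $t$. Hence Gronwall's lemma
removes the integral at the cost of the factor
$(1+t)^{C\ve}\le e^{C\tau_0}$. So there is a constant $M$, independent of
$\ve$ and $t$, such that
\begin{equation}\label{closed}
Y(0)\le M\ve^2,\qquad Y(t)\le M\bigl(\ve^2+\ve^{-1}Y(t)^2\bigr).
\end{equation}
If $4M^2\ve<1$, the second inequality excludes the value $Y(t)=2M\ve^2$.
By continuity $Y(t)<2M\ve^2$ throughout, and \eqref{kss} yields
\begin{equation}\label{final}
\|\pa(u-u_1)(t)\|_k\le C\ve^2\qquad\text{for } 0\le t<\min\{T_\ve,T_0\}.
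\end{equation}

Now take $k=\max\{3,k_0\}$. If $T_\ve\le T_0$, then \eqref{final} shows that
$\|\pa u(t)\|_{k_0}$ is bounded on $[0,T_\ve)$, contrary to (A).
Therefore $T_\ve>e^{\tau_0/\ve}-R$ for all small $\ve$, and
$\liminf_{\ve\to+0}\ve\log T_\ve\ge\tau_0$.
Letting $\tau_0$ increase to $\tau_*$, we obtain \eqref{goal}.
\qed

\begin{remark}
By \eqref{final}, the explicit function \eqref{u1} approximates $u$ on the
whole interval $[0,T_0]$ with an error $O(\ve^2)$ in every energy norm.
The corresponding bound for the approximate solution of \cite{KK} is
$O(\ve^{1+\gamma})$ with $\gamma<1/2$.
\end{remark}

\section*{Appendix: Proof of \eqref{kss}}
\setcounter{equation}{0}
\setcounter{lm}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelm}{A.\arabic{lm}}

Nothing in this appendix is new. The cut-off argument follows \cite{KSS},
and the Morawetz-type multiplier comes from Rodnianski's appendix to
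\cite{St} and from \cite{MS}.
We fix $t>0$, and write $L^pL^2$ for $L^p(0,t;L^2(\R^3))$.

\begin{lm}\label{Free}
Let $\phi\in C^\infty([0,t]\times\R^3)$ vanish for large $r$, and put
$$
N[\phi]^2=\|\pa\phi\|_{L^\infty L^2}^2
+\sup_{\rho\ge1}\frac1\rho\int_0^t\!\int_{r\le\rho}
\bigl(|\pa\phi|^2+r^{-2}\phi^2\bigr)\,dx\,dt'.
$$
If $\dal\phi=g_1+g_2$ with $g_2=0$ for $r\ge3$, then
$$
N[\phi]\le C\bigl(\|\pa\phi(0)\|_{L^2}+\|g_1\|_{L^1L^2}+\|g_2\|_{L^2L^2}\bigr).
$$
\end{lm}

\begin{proof}
Set
$$
J=\|\pa\phi(0)\|_{L^2}^2
+\int_0^t\!\int_{\R^3}|\dal\phi|\bigl(|\pa\phi|+r^{-1}|\phi|\bigr)\,dx\,dt'.
$$
The energy identity gives $\|\pa\phi\|_{L^\infty L^2}^2\le2J$.
Let $\Phi=r\phi$ and $a(r)=r/(r+\rho)$. We multiply
$(\pa_t^2-\pa_r^2-r^{-2}\Delta_{S^2})\Phi=r\dal\phi$ by $2a\Phi_r$ and
integrate over $(0,\infty)\times S^2$. Since $a(0)=0$, no boundary terms
occur, and
\begin{multline*}
\int\Bigl(a'(\Phi_t^2+\Phi_r^2)-(r^{-2}a)'|\nabla_{S^2}\Phi|^2\Bigr)dr\,d\omega\\
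=2\int a\Phi_r\,r\dal\phi\,dr\,d\omega
-2\frac d{dt}\int a\Phi_r\Phi_t\,dr\,d\omega.
\end{multline*}
By $0\le a\le1$ and Hardy's inequality
$\|r^{-1}\phi\|_{L^2}\le2\|\nabla\phi\|_{L^2}$, the time integral of the
right-hand side is at most $CJ$. On the left,
$-(r^{-2}a)'\ge r^{-2}a'>0$, and $a'\ge1/(4\rho)$ for $r\le\rho$.
Furthermore,
$$
r^2|\pa\phi|^2+\phi^2=\Phi_t^2+(\Phi_r-r^{-1}\Phi)^2
+r^{-2}|\nabla_{S^2}\Phi|^2+r^{-2}\Phi^2,
$$
and $\int_0^\rho r^{-2}\Phi^2dr\le4\int_0^\rho\Phi_r^2\,dr$.
We conclude that $N[\phi]^2\le CJ$.
On the other hand, the Schwarz and Hardy inequalities give
$$
J\le\|\pa\phi(0)\|_{L^2}^2
+CN[\phi]\bigl(\|g_1\|_{L^1L^2}+\|g_2\|_{L^2L^2}\bigr),
$$
and the lemma follows.
\end{proof}

Let $v$, $h$ and $Y=Y(t)$ be as in Proposition~\ref{KSSprop}, and let $\phi$
solve $\dal\phi=\psi h$ on $[0,t]\times\R^3$ with zero Cauchy data.
The equations express the derivatives of $v$ and $\phi$ at time zero in terms
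of those of $h$. Hence all the initial norms which occur below are at most $CY$.

We first treat the region $r<3$. We claim that
\begin{equation}\label{A1}
\sup_{0\le t'\le t}\|v(t')\|_{k+1,3}^2+\int_0^t\|v(t')\|_{k+1,3}^2\,dt'\le CY^2.
\end{equation}
Lemma~\ref{Free}, applied to $\pa^\alpha\phi$ for $|\alpha|\le k$ with
$g_2=0$, and Hardy's inequality show that \eqref{A1} holds with $\phi$ in
place of $v$. The function $v-\psi\phi$ is admissible with zero Cauchy data, and
$$
\dal(v-\psi\phi)=(1-\psi^2)h-[\dal,\psi]\phi
$$
vanishes for $r\ge3$. Measured in $\|\cdot\|_{k,3}$, the first term on the
right has norm at most $CY$ in $L^1(0,t)$, and the second has norm at most
$CY$ in $L^2(0,t)$. The kernel $e^{-ct}$ belongs to every $L^p(0,\infty)$.
So Lemma~\ref{Local} and Young's convolution inequality give \eqref{A1} for
$v-\psi\phi$, and hence for $v$.

For the region $r\ge3$, where $v=\psi v$, we apply Lemma~\ref{Free} to
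$Z^\alpha(\psi v)$, $|\alpha|\le k$, with
$$
g_1=Z^\alpha(\psi h),\qquad g_2=Z^\alpha\bigl([\dal,\psi]v\bigr).
$$
In view of \eqref{A1}, we get $N[Z^\alpha(\psi v)]\le CY$.
Combining the two regions, we have
$$
\sup_{0\le t'\le t}\|\pa v(t')\|_k^2
+\sup_{\rho\ge2}\frac1\rho\int_0^t\|\pa v(t')\|_{k,\rho}^2\,dt'\le CY^2.
$$
It remains to bound $\int_0^t\TN{\pa v(t')}{k}^2\,dt'$.
By the first term above, the set $r\ge2+t$ contributes at most $CY^2$.
The rest of $\Omega$ is covered by $\Omega_2$ and at most $C\log(2+t)$
dyadic shells, and by the second term each of these contributes at most
$CY^2$. This proves \eqref{kss}.
\qed

\end{document}
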